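\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\angles}{\mathfrak{A}}
\newcommand{\ba}{\mathbf{a}}
\DeclareMathOperator{\trdeg}{trdeg}

\begin{document}

\title[Configurations of radii in tame compact packings]{The number of configurations of radii in tame compact disc packings grows singly exponentially}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 52C15, Secondary: 52C26, 05B40, 11G50}

\begin{abstract}
A packing of the plane by discs is compact if its contact graph is a triangulation. Messerschmidt proved, without a quantitative bound, that only finitely many tuples $0<r_0<\dots<r_{n-1}=1$ occur as the radii of a compact packing with $n$ sizes of disc.

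We prove that the number of tuples that occur in periodic compact packings lies between $2^{n-4}$ and $\exp(n^C)$, where $C$ is an absolute constant. The upper bound holds for a much wider class of packings, which we call tame. It contains every packing in which each size recurs with bounded gaps, and every packing with finitely many contact directions. For arbitrary compact packings we show that the radii generate a number field of degree at most $\exp(n^C)$.
\end{abstract}
\maketitle

\section{Introduction}

A \emph{packing} is a set of closed discs in the plane whose interiors are disjoint. Its \emph{contact graph} joins the centers of tangent discs by straight edges, and the directions of these edges are its \emph{contact directions}. A packing is \emph{compact} if its contact graph triangulates the plane. The discs tangent to a given disc, its \emph{petals}, then form a closed ring around it. A \emph{compact $n$-packing} is a compact packing with exactly $n$ different radii. We scale them so that $0<r_0<\dots<r_{n-1}=1$, and write $\Pi_n$ for the set of all tuples $(r_0,\dots,r_{n-1})$ that occur.

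Call a compact $n$-packing \emph{segregated} if its sizes can be divided into two non-empty classes so that both of the following hold:
\begin{enumerate}
\item every disc lies in an infinite connected set of discs of its own class;
\item the number of tangencies between discs of different classes, within distance $R$ of the origin, is $O(R)$.
\end{enumerate}
The picture to have in mind is that of two phases, with no size in common, meeting along a line. Call a compact $n$-packing \emph{tame} if it is not segregated, or if it has only finitely many contact directions. Periodic packings are tame. So are all packings with finitely many patches of each diameter up to translation, and all packings in which every point is within a bounded distance of a disc of each size. Let
\[
\Pi_n^{\mathrm{per}}\subseteq\Pi_n^{\mathrm{tame}}\subseteq\Pi_n
\]
be the sets of tuples that occur in periodic packings and in tame packings. Our main result is the following.

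\begin{thm}\label{thm:main}
There is an effectively computable constant $C$ so that, for all $n\geq2$,
\[
2^{n-4}\leq|\Pi_n^{\mathrm{per}}|\leq|\Pi_n^{\mathrm{tame}}|\leq\exp(n^C).
\]
\end{thm}

The lower bound is elementary, and serves to show that $\log\log|\Pi_n^{\mathrm{tame}}|$ has the exact order $\log n$. We do not prove the upper bound for all of $\Pi_n$. A tuple escapes the theorem only if every compact packing with these radii is segregated and also has infinitely many contact directions. We know of no such tuple. The next result, which is a step in the proof, needs no tameness.

\begin{thm}\label{thm:degree}
There is a constant $C$ so that, for all $n\geq2$, the radii of any compact $n$-packing generate a number field of degree at most $\exp(n^C)$.
\end{thm}

We recall what was known. Kennedy showed that $|\Pi_2|=9$ \cite{Ken06}. Messerschmidt gave a finite bound for $|\Pi_3|$ \cite{Mes20}, and Fernique, Hashemi and Sizova showed that $|\Pi_3|=164$ \cite{FHS21}. All of these tuples occur in periodic packings. Connelly and Pierre guessed a formula for $|\Pi_n|$ from these values in an early version of \cite{CP19}, and the size of $\Pi_n$ is the first open question in Fernique's survey \cite{Fer23}. Our starting point is Messerschmidt's theorem that $\Pi_n$ is finite for every $n$ \cite{Mes21}, which was extended to certain sphere packings in \cite{KM23}. Its proof is non-constructive, and we are not aware of a published quantitative bound for general $n$, even for periodic packings. That the radii are algebraic is well known; see \cite{Fer23}, and \cite{LMS13} for related results.

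\medskip

The approach of \cite{Mes21} is to bound the number of petals of a disc, and to show that the equations ``the angles around a disc add up to $2\pi$'' determine the radii. One then counts the possible equations. Three difficulties arise when one asks for a singly exponential bound.

The first is that consecutive radii may be very far apart. We can only bound $1/r_0$, and with it the number of petals, by a doubly exponential function of $n$. There are therefore too many equations to count. We regard their coefficients as rational points on a transcendental set, and use a counting theorem whose cost is polynomial in the \emph{logarithm} of the size of the coefficients. Such theorems originate with Bombieri and Pila \cite{BP89} and Pila and Wilkie \cite{PW06}, and the polylogarithmic versions are due to Binyamini, Novikov and Zak \cite{BN17,BNZ24}. In combining point counting with Ax's theorem we follow Pila and Zannier \cite{PZ08} and Habegger and Pila \cite{HP16}.

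The second difficulty is that our dimension grows with $n$. In the usual induction on dimension, the degree of the auxiliary hypersurfaces is raised to a power at each step, and the result is again doubly exponential. We avoid this by inserting Heath-Brown's $p$-adic determinant method \cite{HB02} between the analytic steps. It resets the degree to a fixed value.

The third difficulty is that point counting leaves us with continuous families of radii, along which all angle sums vary linearly. We show that each family is a convex polytope, much as in Thurston's treatment of circle packings on closed surfaces \cite{Thu79,CdV91}, and that tame packings sit at its rational points. Theorem~\ref{thm:degree} then bounds the denominators.

\medskip

Section~\ref{sec:prelim} fixes notation and states the results that we quote. In Section~\ref{sec:gap} we prove the Gap Lemma, which says that the equations at the discs below a gap in the radii already control the larger discs next to them. Section~\ref{sec:degree} deduces Theorem~\ref{thm:degree} and the estimate for $1/r_0$. Section~\ref{sec:count} contains the counting theorem, and Section~\ref{sec:adapted} uses it to cover all of $\Pi_n$ by $\exp(n^C)$ families. Tameness enters only in Section~\ref{sec:main}, where we prove Theorem~\ref{thm:main}. We make no attempt to optimize $C$.

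\section{Preliminaries}\label{sec:prelim}

Throughout, $n\geq2$, and $C$ denotes an effectively computable absolute constant that may change from line to line. A quantity is \emph{moderate} if it is at most $\exp(n^C)$. A product of $n^C$ moderate quantities is moderate.

\subsection{Angle symbols and angle sums}
Let $P$ be a compact $n$-packing. As in \cite{Mes21}, we label a disc of radius $r_a$ by $a\in S:=\{0,\dots,n-1\}$. We identify discs with vertices of the contact graph, and \emph{triangle} means a face of this graph. An \emph{angle symbol} $c^a_b=c^b_a$, with $a,b,c\in S$, stands for the angle at $c$ in a triangle with labels $a,b,c$. Let $\angles$ be the set of all angle symbols, and let $T:=|\angles|\leq n^3$.

Let $\Omega$ be $\R^S$ modulo the constants, identified with $\R^{n-1}$ by setting $w_{n-1}=0$. A point $w\in\Omega$ assigns the variable radii $r_a=e^{w_a}$ to the labels. The point given by the actual radii of $P$ is always called $x$. Define $\theta:\Omega\to(0,\pi)^{\angles}$ by setting, for $t=c^a_b$,
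\begin{equation}\label{eq:angle}
\theta_t:=2\arctan\frac{\rho}{r_c},\qquad
\rho:=\sqrt{\frac{r_ar_br_c}{r_a+r_b+r_c}},\qquad\text{so that}\quad
e^{i\theta_t}=\frac{r_c+i\rho}{r_c-i\rho}.
\end{equation}
Here $\rho$ is the inradius of the triangle. The ratio of two radii in a triangle is thus a ratio of tangents of half angles. We also have
\begin{gather}
\theta_t\leq2\sqrt{r_a/r_c},\qquad\theta_t\leq2\sqrt{r_ar_b}/r_c,\label{eq:small}\\
(r_c+r_a)(r_c+r_b)\cos\theta_t=r_c(r_a+r_b+r_c)-r_ar_b.\label{eq:cos}
\end{gather}
On the tube $\mathcal T:=\{w\in\CC^{n-1}:|\operatorname{Im}w_a|<1/3\text{ for all }a\}$ we have $|\arg(\rho/r_c)|<\pi/4$. Hence $\theta$ extends holomorphically to $\mathcal T$, with $|\theta_t|\leq4$ and $\sin\theta_t\neq0$. In particular, \eqref{eq:cos} defines the graph of $\theta$ locally and non-degenerately.

For a disc $v\in P$, let $\kappa_v:\R^{\angles}\to\R$ be the linear form that adds up the angle symbols at $v$. Only finitely many distinct forms occur, and we collect them into one linear map $\kappa$. All coordinates of $\kappa\theta(x)$ equal $2\pi$.

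\subsection{The maximum principle}
We regard $u\in\R^S$ also as a function on the discs. For $t=c^a_b$, the derivative of $\theta_t$ in the direction $u$ is
\begin{equation}\label{eq:derivative}
\frac{\rho}{r_c+r_a}(u_a-u_c)+\frac{\rho}{r_c+r_b}(u_b-u_c).
\end{equation}
Say that $u$ is \emph{balanced} at $v$ if $u(v)$ is an average, with positive weights, of the values of $u$ at the petals of $v$. By \eqref{eq:derivative}, this is the case if the derivative of $\kappa_v\theta$ in the direction $u$ vanishes at some point of $\Omega$. The following lemma is essentially \cite[Section~4]{Mes21}.

\begin{lem}\label{lem:max}
A function $u\in\R^S$ that is balanced at every disc is constant, and $\kappa\theta$ is an injective immersion on $\Omega$.
\end{lem}

\begin{proof}
If $u$ is not constant, it attains its maximum at a disc $v$ that has a petal with a smaller value. Then $u$ is not balanced at $v$, and the derivative of $\kappa_v\theta$ in the direction $u$ is negative throughout $\Omega$.
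\end{proof}

\subsection{Levels}
Put $G:=100n$. Cut the list $r_0<\dots<r_{n-1}$ wherever $r_{a+1}\geq Gr_a$. We call the pieces \emph{levels}, and number them $1,2,\dots$ from the smallest up.

A disc of radius $R$ has at most $2\pi R/s$ petals of radius at least $s$, for $s\leq R$, because these contain petals of radius $s$ that subtend disjoint angles of at least $s/R$. Hence:
\begin{equation}\label{eq:few}
\text{at most $2\pi G^n$ triangles at a disc $v$ have no vertex of lower level than $v$.}
\end{equation}
Among three points within distance $1.1R$ of a given point, two are less than $2R$ apart. Hence, in any packing:
\begin{equation}\label{eq:three}
\text{at most two discs of radius $\geq R$ come within $R/10$ of a given point.}
\end{equation}

\subsection{Quoted results}
We write $h$ for the absolute logarithmic Weil height.

\smallskip\noindent\textbf{(F1)} (B\'ezout's inequality and its arithmetic form \cite[Section~2]{KPS01}.) Take $m$ polynomials in $m$ variables, of degree at most $\Delta$, whose coefficients lie in a number field $K$ and have height at most $h_0$. The coordinates of an isolated common zero generate an extension of $K$ of degree at most $\Delta^m$, and have height at most $(2\Delta)^{Cm}(1+h_0)$.

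\smallskip\noindent\textbf{(F2)} (Blanksby and Montgomery \cite{BM71}.) A non-zero algebraic number of degree at most $d$ and height less than $1/(Cd^3)$ is a root of unity. A root of unity of degree at most $d$ has order at most $2d^2$.

\smallskip\noindent\textbf{(F3)} (Khovanskii \cite[\S1.4]{Kho91}.) Take $m$ equations in $m$ real unknowns. Suppose they are polynomials of degree at most $\Delta$ in the unknowns and in the exponentials, sines and cosines of at most $Cm$ linear forms. Then they have at most $(2\Delta)^{Cm^2}$ non-degenerate solutions at which the arguments of the sines and cosines lie in $(-\pi/2,\pi/2)$.

\smallskip\noindent\textbf{(F4)} (Ax \cite[Theorem~3]{Ax71}.) If holomorphic functions $y_1,\dots,y_k$ on a connected complex manifold are linearly independent over $\Q$ modulo constants, then $\trdeg_{\CC}\CC(y,e^y)\geq k+\operatorname{rank}(dy)$.

\smallskip\noindent\textbf{(F5)} (Wirtinger's formula and the mean value inequality \cite{Chi89,MS73}.) Let $A$ be an analytic set of pure dimension $\alpha$ in a ball $\B\subseteq\CC^m$. The volume of a measurable subset of $A$ is the sum of the measures, counted with multiplicity, of its images under the coordinate projections to $\CC^\alpha$. If $\psi\geq0$ is continuous and plurisubharmonic on $\B$, $z\in A$ and $B(z,\eta)\subseteq\B$, then $\psi(z)\leq m!\,\eta^{-2\alpha}\int_{A\cap B(z,\eta)}\psi$.

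\section{The gap lemma}\label{sec:gap}

This section rests on one observation: a function of the labels takes at most $n$ values, so a path along which it is strictly monotone is short.

\begin{lem}[The Gap Lemma]\label{lem:gap}
Let $P$ be a compact $n$-packing, and let $u\in\R^S$ be balanced at every disc of level at most $\ell$. Then $u$ is constant on every triangle that has a vertex of level at most $\ell$.
\end{lem}

\begin{proof}
For the top level this is Lemma~\ref{lem:max}. Otherwise call a disc \emph{small} if its level is at most $\ell$, and \emph{large} if not. Small discs have radius at most $s$ and large discs have radius at least $R$, where $R\geq100ns$.

Suppose that $u$ differs at the ends of an edge $e_0$ that has a small end. Choose a number $u_*$ between these two values that is not a value of $u$. Call an edge \emph{cut} if $u_*$ lies between the values at its ends. Every triangle has zero or two cut edges. So $e_0$ belongs to a sequence $(e_j)_{j\in\Z}$ of cut edges in which consecutive terms bound a common triangle, and this sequence is either periodic or injective.

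Let $e$ be a cut edge with a small end. A small disc has a petal with a larger value if and only if it has one with a smaller value. We can therefore extend $e$ to a path along which $u$ is strictly monotone, whose inner vertices are small, and whose ends are two large discs $X(e)$ and $Y(e)$. This path has at most $n$ vertices. Hence the contact point of $e$ is within $2ns$ of both $X(e)$ and $Y(e)$.

Let $e'$ be a cut edge in a common triangle with $e$. If $e'$ has a small end, then the two contact points are at most $4s$ apart, and \eqref{eq:three} gives $\{X(e'),Y(e')\}=\{X(e),Y(e)\}$. If not, both ends of $e'$ touch the small end of $e$, and by \eqref{eq:three} they are $X(e)$ and $Y(e)$.

Put $X:=X(e_0)$ and $Y:=Y(e_0)$, and let $\mathcal N$ be the bounded convex set of points within $2ns$ of both discs. When we follow $(e_j)$ in either direction, the contact points stay in $\mathcal N$ until we return to $e_0$ or reach the edge $XY$. One of these must happen, so the sequence is periodic and all its contact points lie in $\mathcal N$. Joining them gives a simple closed polygon $\Gamma$ which, together with its inside, lies in $\mathcal N$.

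The discs with centers inside $\Gamma$ form a finite non-empty set $U$. They are small, since the center of a large disc is at distance at least $R$ from every other disc. The edges that leave $U$ are exactly the $e_j$, and their inner ends all lie on the same side of $u_*$, say above. Take a disc at which $u|_U$ is maximal. None of its petals has a larger value, so all have the same value and lie in $U$. Repeating this shows that $U$ contains every disc, a contradiction.
\end{proof}

\section{Degrees and ratios of radii}\label{sec:degree}

Here we prove Theorem~\ref{thm:degree} and a crude estimate for $1/r_0$. Fix a compact $n$-packing and put $z_t:=e^{i\theta_t(x)}$. Let $\angles_\ell$ be the set of symbols that occur in triangles with a vertex of level at most $\ell$. Put
\[
K_\ell:=\Q(i,\,z_t:t\in\angles_\ell),\qquad h_\ell:=\max_{t\in\angles_\ell}h(z_t),
\]
with $K_0=\Q(i)$ and $h_0=0$. Let $\Lambda_\ell$ be the largest radius of level $\ell$ divided by $r_0$.

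\begin{lem}\label{lem:degree}
There is a moderate number $d$, depending only on $n$, with $[K_\ell:\Q]\leq d$ for all $\ell$. Moreover $h_\ell\leq(2\Lambda_\ell)^{n^C}$.
\end{lem}

\begin{proof}
Let $\sim_\ell$ be the equivalence relation on $S$ generated by relating the labels of each triangle that has a vertex of level at most $\ell$. If $a\sim_\ell b$, then by \eqref{eq:angle} the ratio $r_a/r_b$ lies in $K_\ell$ and has height at most $Cn(1+h_\ell)$.

Take as unknowns the $r_a$, and one $\rho$ for each triple of labels of such a triangle. Impose the following equations over $K_{\ell-1}$:
\begin{enumerate}
\item $\rho^2(r_a+r_b+r_c)=r_ar_br_c$ for each triple;
\item $r_a=1$ for one label $a$ in each class of $\sim_\ell$;
\item $r_a/r_b$ has its actual value whenever $a\sim_{\ell-1}b$;
\item $\prod(r_c+i\rho)=\gamma_v\prod(r_c-i\rho)$ for each disc $v$ of level $\ell$, with label $c$.
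\end{enumerate}
In (4) the products run over the triangles counted in \eqref{eq:few}, and $\gamma_v^{-1}$ is the product of the actual numbers $z_t$ over the other angles at $v$. Thus $h(\gamma_v)\leq2\pi\Lambda_\ell h_{\ell-1}$. There are at most $2n^3$ unknowns, and the degrees are moderate.

The actual radii, rescaled on each class of $\sim_\ell$, solve this system. We claim that the linearized system has only the zero solution. By (1), a solution of it is determined by the variations of the $\log r_a$. Let $u$ be the real or imaginary part of these. By (3), $u$ is constant on each triangle with a vertex of level less than $\ell$, so it is balanced at the discs of these levels. By (4) it is then balanced at the discs of level $\ell$. Lemma~\ref{lem:gap} shows that $u$ is constant on the classes of $\sim_\ell$, and (2) gives $u=0$.

We can therefore apply (F1) to a non-degenerate square subsystem. With \eqref{eq:angle}, it shows that $[K_\ell:K_{\ell-1}]$ is moderate and that $1+h_\ell\leq\exp(n^C)\Lambda_\ell(1+h_{\ell-1})$. There are at most $n$ levels, so the lemma follows.
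\end{proof}

At the top level all labels are equivalent, so the field $K_\ell$ contains every radius. This proves Theorem~\ref{thm:degree}.

\begin{lem}\label{lem:ratio}
In every compact $n$-packing, $\log(1/r_0)$ is moderate.
\end{lem}

\begin{proof}
Let $s$ be the largest radius of level $\ell$, let $R$ be the next radius, and put $\Lambda:=\Lambda_\ell$. It suffices to prove
\begin{equation}\label{eq:gapbound}
R/s\leq(2\Lambda)^{n^C}.
\end{equation}
Indeed, $\Lambda_1\leq G^n$ and $\Lambda_{\ell+1}\leq\Lambda_\ell(R/s)G^n$, so \eqref{eq:gapbound} gives $\log(1/r_0)\leq n^{Cn}$. We use the words small and large as in Section~\ref{sec:gap}. Some large disc has a small petal, so one of the following two cases occurs.

\emph{Case 1: some large disc has only small petals.} We use a standard argument on multiplicative relations (cf.\ \cite{LvdP83}). At this disc, $\sum_tp_t\theta_t(x)=2\pi$ with at most $T$ positive integers $p_t$, and $\theta_t(x)\leq2s/R$ by \eqref{eq:small}. Put $p:=\max p_t$ and $Q:=\lceil CTd^3(1+h_\ell)\rceil$. By Dirichlet's theorem there are integers $1\leq q\leq Q^T$ and $k_t$ with $|qp_t/p-k_t|<1/Q$. Then $0\leq k_t\leq q$, and not all $k_t$ vanish. The number $\zeta:=\prod z_t^{k_t}$ satisfies $\zeta^p=\prod z_t^{pk_t-qp_t}$, so $h(\zeta)\leq Th_\ell/Q$. By (F2), $\zeta$ is a root of unity of order at most $2d^2$. Hence
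\[
\pi/d^2\leq\sum_tk_t\theta_t(x)\leq2TQ^Ts/R,
\]
and \eqref{eq:gapbound} follows from Lemma~\ref{lem:degree}.

\emph{Case 2: some triangle has two large vertices $X,Y$ and a small vertex $v_0$.} Let the radii satisfy $r_X\leq r_Y$, draw the edge $XY$ horizontally with $v_0$ above it, and put $\varepsilon:=\sqrt{s/r_X}\leq200^{-1/2}$. Let $v_0,v_1,\dots$ be the successive petals of $X$ going away from $Y$. Let $\alpha_j$ be the angle at $X$ from $XY$ to $Xv_j$.

If $\alpha_j\leq4\varepsilon$, then the horizontal segment $\sigma_j$ from the point $X\cap v_j$ to the disc $Y$ has length at most $2r_X(1-\cos4\varepsilon)\leq16s$. By \eqref{eq:three}, no third large disc comes within $2s$ of $\sigma_j$. Induction and \eqref{eq:small} now show, for all $j\leq1/\varepsilon$, that $v_j$ is small and $\alpha_j\leq2\varepsilon+2j\varepsilon^2\leq4\varepsilon$.

Measure angles at $Y$ upward from $YX$. Let $\beta_j$ be the angle of the last edge at $Y$ that is not beyond the end of $\sigma_j$. The $\beta_j$ are non-decreasing and $\beta_j\leq\alpha_j$. So the sums $\alpha_j+\beta_j$, for $0\leq j\leq1/\varepsilon$, are distinct numbers in $(0,\pi)$.

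Every edge that meets $\sigma_j$ has as an end a small disc that meets $\sigma_j$. There are at most $C\Lambda^2$ such discs, each with at most $2\pi\Lambda$ petals. So at most $C\Lambda^3$ triangles meet $\sigma_j$. They are connected through their edges, and they contain the two edges that define $\alpha_j$ and $\beta_j$. Comparing directions along a chain of these triangles, we see that $\alpha_j+\beta_j$ is, modulo $\pi$, a signed sum of at most $C\Lambda^3$ of the numbers $\theta_t(x)$. There are at most $(C\Lambda^3)^T$ such sums. Hence $1/\varepsilon\leq(C\Lambda^3)^T$, and \eqref{eq:gapbound} follows.
\end{proof}

\section{Counting rational points in high dimension}\label{sec:count}

In this section we prove the counting theorem, Theorem~\ref{thm:blocks}. Fix an integer $N$ with $\log N$ moderate, and an integer $1\leq b\leq T^2$. Let $\Q^b(N)$ be the set of points $\ba=(y_1,\dots,y_b)/q$ with integers $|y_i|\leq N$ and $1\leq q\leq N$. We use coordinates $(w,\ba)$ on $\CC^m:=\CC^{n-1}\times\CC^b$. Fix an open ball $\B\subseteq\CC^m$ of radius $1/4$ with real center, and let $\frac12\B$ be the concentric ball of half that radius.

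\begin{lem}\label{lem:isolated}
A system of polynomial equations of degree at most $\Delta$ in $w$, $\theta(w)$ and $\ba$ has at most $(2\Delta)^{n^C}$ isolated solutions in $\B$.
\end{lem}

\begin{proof}
Take finitely many isolated solutions. They stay isolated if we replace the system by $m$ generic linear combinations of its equations. After adding small generic constants, there is a non-degenerate solution near each of them. Now treat the $\theta_t$ as further unknowns, subject to \eqref{eq:cos}, and take real and imaginary parts. The resulting equations are polynomials in the real unknowns, in $e^{\operatorname{Re}w_i}$ and $e^{\pm\operatorname{Im}\theta_t}$, and in the sines and cosines of $\operatorname{Im}w_i$ and $\frac14\operatorname{Re}\theta_t$. So (F3) applies.
\end{proof}

Let $A$ be an analytic subset of $\B$ of pure dimension $\alpha$. We say that $A$ has \emph{at most $\nu$ sheets} if almost every fiber of every coordinate projection $A\to\CC^\alpha$ has at most $\nu$ points. The next two lemmas are a variant of the method of \cite{BN17} in which the dependence on the dimension is under control.

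\begin{lem}\label{lem:schwarz}
Let $A$ have at most $\nu$ sheets, with $\nu$ moderate. There are a moderate number $\lambda\geq1$ and a set $\mathcal S$ of moderately many regular points of $A$ with the following property. If $f$ is holomorphic on $\B$, $|f|\leq1$, and $f|_A$ vanishes to order at least $\mu\geq1$ at each point of $\mathcal S$, then $|f|\leq e^{-\mu/\lambda}$ on $A\cap\frac12\B$.
\end{lem}

\begin{proof}
If $\alpha=0$, take $\mathcal S=A$. Otherwise rescale $\B$ to the unit ball. By (F5), the volume of $A$ is at most a moderate number $V\geq1$.

Let $0<\eta<1/40$. Some spherical shell of width $2\eta$ between the radii $3/4$ and $1$ meets $A$ in volume at most $10V\eta$. Let $\B'$ be the open ball bounded by its middle sphere. By (F5) with $\psi=1$, a $2\eta$-separated subset of $A\cap\partial\B'$ has at most $10\,m!\,V\eta^{1-2\alpha}$ points. So for each coordinate projection $p$ to $\CC^\alpha$, the $4\eta$-neighborhood $N_p$ of $p(A\cap\partial\B')$ has measure at most $V'\eta$, where $V'$ is moderate and independent of $\eta$.

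Cover $p(\B)\setminus N_p$ by at most $(C/\eta)^{2m}$ balls $B(y,\eta)$ that meet it. Choose the centers generically, so that the fiber of $A$ over $y$ consists of at most $\nu$ regular points, at each of which $p$ is a local isomorphism. Let $\mathcal S$ be the union of these fibers, over all $p$ and $y$.

Over $B(y,3\eta)$, the restriction of $p$ to $A\cap\B'$ is proper. So this part of $A\cap\B'$ is empty or is a finite branched cover. In the latter case, the maximum of $\log|f|$ on the fiber over $y'$ is a non-positive plurisubharmonic function of $y'$, and it is at most $\mu\log|y'-y|+O(1)$. By the Schwarz lemma it is at most $\mu\log(|y'-y|/3\eta)$. Thus $|f|\leq e^{-\mu}$ over $B(y,\eta)$.

It follows that the part of $A\cap\B'$ where $|f|>e^{-\mu}$ projects into $N_p$ for every $p$, and so has volume at most $2^m\nu V'\eta$. For $z\in A\cap\frac12\B$, apply (F5) to $\psi=|f|^{\lambda/\mu}$ on $B(z,1/4)$:
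\[
|f(z)|^{\lambda/\mu}\leq m!\,16^m\bigl(2^m\nu V'\eta+Ve^{-\lambda}\bigr).
\]
For suitable moderate values of $1/\eta$ and $\lambda$, the right side is at most $1/e$.
\end{proof}

\begin{lem}\label{lem:arch}
Let $A$ be as in Lemma~\ref{lem:schwarz}, and choose $j>\alpha$ of the coordinates of $\ba$. There is a non-zero polynomial in these coordinates, of moderate degree, that vanishes at all points $(w,\ba)\in A\cap\frac12\B$ with $\ba\in\Q^b(N)$.
\end{lem}

\begin{proof}
Consider the polynomials of degree less than $D$ in each chosen coordinate. They form a space of dimension $M:=D^j$. Put $\mu:=\lceil2\lambda jD\log(9N^2)\rceil$. Vanishing on $A$ to order $\mu$ at the points of $\mathcal S$ imposes at most $|\mathcal S|\mu^{j-1}$ linear conditions. For a suitable moderate $D$, this is at most $M/2$.

Evaluate the $M$ monomials at any $M$ of the points in question, and take the determinant. After a unitary change of basis, at least $M/2$ basis elements satisfy the vanishing conditions. All basis elements are bounded by $(4N)^{jD}$ on $\B$. By Lemma~\ref{lem:schwarz}, the determinant has absolute value at most
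\[
M!\,(4N)^{jDM}e^{-\mu M/2\lambda}\leq\bigl((8N)^{jD}e^{-\mu/2\lambda}\bigr)^M<N^{-jDM}.
\]
It is a rational number with denominator at most $N^{jDM}$, so it is zero. The monomials are therefore linearly dependent on our set of points.
\end{proof}

The next lemma is a form of Heath-Brown's method \cite{HB02}. What matters for us is that $D_0$ does not depend on $\Delta$.

\begin{lem}\label{lem:padic}
There is a moderate number $D_0$ with the following property. Let $1\leq j<b$ and $\Delta\geq1$, and let $\Sigma\subseteq\Q^{j+1}(N)$ lie on a hypersurface of degree at most $\Delta$. Then $\Sigma$ is covered by $(2\Delta)^{n^C}$ hypersurfaces of degree at most $D_0$.
\end{lem}

\begin{proof}
By Cramer's rule, $\Sigma$ lies in the zero set of a non-zero integer polynomial $f$ of degree at most $\Delta$, with coefficients at most $\exp((2\Delta)^{n^C})$ in absolute value. For $\ba\in\Sigma$, take a partial derivative of $f$ of least order that does not vanish at $\ba$. Write it as $\partial_ig$, where $g$ is $f$ or a partial derivative of $f$, so that $g(\ba)=0$. If $q\leq N$ is the denominator of $\ba$, then $q^\Delta\partial_ig(\ba)$ is a non-zero multiple of $q$, of absolute value at most $\exp((2\Delta)^{n^C})$. By Chebyshev's estimate, some prime $p\leq(2\Delta)^{n^C}$ does not divide it. Sort the points of $\Sigma$ by the data $(g,i,p,\ba\bmod p)$. This gives at most $(2\Delta)^{n^C}$ classes.

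Fix a class and a point $\ba^0$ in it. By Hensel's lemma, on this class every polynomial over $\Z_p$ is given by a power series over $\Z_p$ in the $j$ quantities $a_k-a^0_k\in p\Z_p$ with $k\neq i$. Put
\[
D:=\lceil2(4b\log_2 2N)^b\rceil,\qquad M:=D^{j+1},\qquad\mu:=\lceil3(j+1)D\log_2 2N\rceil,
\]
so that $\mu^j\leq M/2$. Consider the $\Z_p$-module of polynomials of degree less than $D$ in each variable. Those whose series have no terms of degree less than $\mu$ form a direct summand of rank at least $M/2$, and their values lie in $p^\mu\Z_p$. So the determinant of the $M$ monomials at any $M$ points of the class has $p$-adic valuation at least $\mu M/2$. Clearing the denominators, which are prime to $p$, turns it into an integer of absolute value at most $(2N)^{(j+1)DM}<2^{\mu M/2}$. It is therefore zero, and the class lies on a hypersurface of degree at most $D_0:=bD$.
\end{proof}

Let $\mathcal A\subseteq\B$ be defined by polynomial equations of degree at most two in $\theta(w)$ and $\ba$. A \emph{block} is an irreducible analytic subset $A$ of $\B$, contained in $\mathcal A$, on which the coordinates of $\ba$ generate a field of transcendence degree at most $\dim A$ over $\CC$.

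\begin{thm}\label{thm:blocks}
The points $(w,\ba)\in\mathcal A\cap\frac12\B$ with $\ba\in\Q^b(N)$ are covered by a moderate number of blocks.
\end{thm}

\begin{proof}
For an irreducible algebraic variety $B\subseteq\CC^b$, let $\Sigma(B)$ be the set of these points with $\ba\in B$. We claim that there is a moderate number $D_1$, independent of $B$, with the following property: $\Sigma(B)$ is covered by at most $(2\deg B)^{n^C}$ sets, each of which is a block or is given by a hypersurface in $\CC^b$ of degree at most $D_1$ that does not contain $B$.

Let $j:=\dim B$, and choose $j$ coordinates that are algebraically independent on $B$. Each further coordinate $a_i$ is related to them by an irreducible polynomial $f_i$ of degree at most $\deg B$.

Suppose that $\deg f_i>D_0$ for some $i$. Apply Lemma~\ref{lem:padic} to the projection of $\Sigma(B)$ to the $j+1$ variables of $f_i$. The resulting polynomials are not multiples of $f_i$, so they do not vanish on $B$.

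Otherwise $\deg B\leq D_0^b$, since $B$ is a component of the common zero set of the $f_i$. Then $B$ is the zero set of polynomials of degree at most $D_0^b$. Let $A_\alpha$ be the union of the irreducible components of dimension $\alpha$ of $\{(w,\ba)\in\mathcal A:\ba\in B\}$. Almost every fiber of a coordinate projection $A_\alpha\to\CC^\alpha$ is discrete and avoids the components of other dimensions. By Lemma~\ref{lem:isolated}, $A_\alpha$ therefore has a moderate number of sheets, with a bound independent of $B$. For $\alpha<j$ we apply Lemma~\ref{lem:arch} to the chosen coordinates. For $\alpha\geq j$ the components of $A_\alpha$ are blocks, and by (F5) only a moderate number of them meet $\frac12\B$. This proves the claim.

Apply the claim to $B=\CC^b$, then to the components of the intersections of $B$ with the hypersurfaces obtained, and so on. The dimension drops at each step. By B\'ezout's inequality, every intersection has at most $D_1^b$ components, each of degree at most $D_1^b$. So there are at most $b+1$ rounds, each of which multiplies the number of sets by a moderate factor.
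\end{proof}

\section{Adapted subspaces}\label{sec:adapted}

We now place all compact $n$-packings in a moderate number of families along which the angle sums can be varied linearly.

\begin{defn}
An affine subspace $\E\subseteq\R^{\angles}$ is \emph{admissible} if its direction $E$ is defined over $\Q$. We put $W(\E):=\theta^{-1}(\E)\subseteq\Omega$. An admissible subspace $\E$ is \emph{adapted} to a compact $n$-packing $P$ if $x\in W(\E)$, and $\kappa\theta$ maps every neighborhood of $x$ in $W(\E)$ onto a neighborhood of $\kappa\theta(x)$ in the affine space $\kappa(\E)$.
\end{defn}

\begin{thm}\label{thm:adapted}
There is a family of moderately many admissible subspaces that contains, for every compact $n$-packing $P$, a subspace adapted to $P$.
\end{thm}

\begin{proof}
Given $P$, choose a maximal linearly independent set of forms $\kappa_v$. Let $I\subseteq\angles$ index a maximal minor of their coefficient matrix with largest absolute value. By Cramer's rule, the equations $\kappa_v(\vartheta)=2\pi$ are equivalent to
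\[
\vartheta_I=\ba\cdot(\vartheta_{\angles\setminus I},\pi)
\]
for a rational matrix $\ba=\ba_P$ with $b:=|I|(T-|I|+1)$ entries. The entries outside the last column lie in $[-1,1]$. Since $\theta(x)$ is a solution, all entries lie in $[-T,T]$. They have a common denominator of at most $T!\,(2\pi/r_0)^T$.

By Lemma~\ref{lem:ratio}, $\ba_P\in\Q^b(N)$ for an $N$ with $\log N$ moderate, and all points $(x,\ba_P)$ lie in a moderate number of balls $\frac12\B$. For each $I$ and each ball, apply Theorem~\ref{thm:blocks} to the equations $\theta_I(w)=\ba\cdot(\theta_{\angles\setminus I}(w),\pi)$. This covers all points $(x,\ba_P)$ by a moderate number of blocks.

For a block $A$, let $\E_{\CC}$ be the smallest complex affine subspace that contains $\theta(A)$ and has a direction $E_{\CC}$ defined over $\Q$. Let $\E$ and $E$ be their sets of real points. We show that $\E$ is adapted to $P$ whenever $(x,\ba_P)\in A$. Put $k:=\dim\kappa(E)$.

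Regard $\ba$, $\theta$ and $z:=e^{i\theta}$ as functions on the regular part of $A$. By the choice of $E_{\CC}$, some $\dim E$ of the $\theta_t$ are linearly independent over $\Q$ modulo constants. So (F4) gives $\trdeg\CC(\theta,z)\geq\dim E+\operatorname{rank}(d\theta)$. Since $\theta$ determines $w$, some $\dim A-\operatorname{rank}(d\theta)$ coordinates of $\ba$ have differentials that are independent modulo those of $\theta$. These coordinates are algebraically independent over $\CC(\theta,z)$. Hence
\[
\trdeg\CC(\ba,\theta,z)\geq\dim E+\dim A.
\]
On the other hand, $\trdeg\CC(\ba)\leq\dim A$, because $A$ is a block. The vector $\theta$ lies in $\E_{\CC}$ and satisfies a system of linear equations over $\CC(\ba)$. The rank of this system on $E_{\CC}$ is at least its rank at $\ba_P$, which is $k$. Thus $\trdeg\CC(\ba,\theta)\leq\dim A+\dim E-k$. We conclude that $\trdeg\CC(z)\geq k$.

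Let $Z$ be the Zariski closure of $\{(e^w,e^{i\theta(w)}):(w,\ba)\in A\}$ in $(\CC^*)^{n-1+T}$. It is irreducible, of dimension at least $k$. The equations \eqref{eq:cos} hold on $Z$, and so do the monomial equations that express $\theta\in\E_{\CC}$. Near $(e^x,e^{i\theta(x)})$, the set $Z$ therefore consists of points $(e^w,e^{i\theta(w)})$ with $w$ near $x$ and $\theta(w)\in\E_{\CC}$. So the germ of $\theta^{-1}(\E_{\CC})$ at $x$ has dimension at least $k$.

By Lemma~\ref{lem:max}, $\kappa\theta$ embeds a complex neighborhood of $x$. It sends this germ into the $k$-dimensional space $\kappa(\E_{\CC})$, and hence onto the whole germ of that space at $\kappa\theta(x)$. The embedding commutes with complex conjugation, so real points have real preimages. Thus $\E$ is adapted to $P$.
\end{proof}

\section{Rational polytopes and proof of the main result}\label{sec:main}

It remains to show that one subspace is adapted to tame packings with only moderately many tuples of radii. We first describe $W(\E)$, and then cut $\E$ down one dimension at a time.

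In this section $\varphi$ denotes any $\Q$-linear map $\R\to\R$ with $\varphi(\pi)=0$, applied to vectors coordinatewise. It preserves every linear subspace defined over $\Q$ and commutes with integer linear forms. A number that is killed by every $\varphi$ lies in $\pi\Q$. Call $\xi\in\R^{\angles}$ \emph{null} if, for each triple of labels, its values on the three angles of that triple add up to zero. For example, $\varphi\theta(x)$ is null, and $\kappa(\varphi\theta(x))=0$.

Let $J$ be a non-empty proper subset of $S$. A triangle $f$ of $P$ is \emph{mixed} if it has labels both in and outside $J$. One of its vertices is then alone in its class; let $t$ be the angle symbol there. Define $\tau_f(\vartheta):=\vartheta_t$ if this vertex has its label in $J$, and $\tau_f(\vartheta):=-\vartheta_t$ otherwise. For null $\xi$, the number $\tau_f(\xi)$ is the sum of $\xi$ over the vertices of $f$ with labels in $J$.

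\begin{defn}\label{def:averaging}
Let $E$ be a linear space of null vectors. We say that $P$ is \emph{averaging} for $E$ if, for every non-empty proper $J\subset S$, there is a convex combination $\tau_J$ of the forms $\tau_f$ so that:
\begin{enumerate}
\item $\tau_J(\xi)=0$ for all $\xi\in E$ with $\kappa(\xi)=0$;
\item $\tau_J(\varphi\theta(x))=0$ for all $\varphi$.
\end{enumerate}
\end{defn}

A compact packing $P'$ is a \emph{limit} of $P$ if, on every bounded set, it agrees with some translate of $P$. This relation is reflexive and transitive.

\begin{lem}\label{lem:averaging}
Let $E$ be a linear space of null vectors. A compact $n$-packing $P$ is averaging for $E$ in each of the following cases:
\begin{enumerate}
\item[(a)] $P$ is not segregated.
\item[(b)] $P$ has finitely many contact directions, and $\xi_t=0$ for all $\xi\in E$ whenever $t$ occurs in a limit of $P$ that has fewer than $n$ sizes.
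\end{enumerate}
\end{lem}

\begin{proof}
Fix $J$. Let $\mathcal M(R)$ be the set of mixed triangles inside the circle of radius $R$ about the origin, and put $M(R):=|\mathcal M(R)|$. Let $\xi$ be null with $\kappa(\xi)=0$. Sum the equations $\kappa_v(\xi)=0$ over the discs with labels in $J$ and centers inside the circle. This gives
\begin{equation}\label{eq:stokes}
\sum_{f\in\mathcal M(R)}\tau_f(\xi)=O\bigl(\#\{\text{triangles meeting the circle on which }\xi\not\equiv0\}\bigr).
\end{equation}
In this proof, implied constants may depend on $P$ and $\xi$.

(a) Suppose that the discs of one class have a finite connected component $U$. Summing $\kappa_v(\xi)=0$ over $U$ shows that the mean of the $\tau_f$, over the mixed triangles with a vertex in $U$, vanishes at $\xi$. Take this mean as $\tau_J$. If there is no such component, then $M(R_j)/R_j\to\infty$ along some sequence $R_j\to\infty$. Let $\tau_J$ be a limit point of the means of the $\tau_f$ over $\mathcal M(R_j)$. The right side of \eqref{eq:stokes} is $O(R)$, so again $\tau_J(\xi)=0$. In both situations this holds for every null $\xi$ with $\kappa(\xi)=0$, which gives (1) and (2).

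(b) The triangles on which some element of $E$ is non-zero lie within a bounded distance of mixed triangles. For otherwise, translate triangles of this kind that are farther and farther from all mixed triangles to the origin. There are only finitely many patches of each diameter up to translation, so a diagonal argument gives a limit of $P$ with such a triangle and no mixed triangle. This limit has fewer than $n$ sizes, contrary to the assumption.

Consequently there is a constant $c>2$ so that, for $\xi\in E$, the right side of \eqref{eq:stokes} is $O(M(R+c)-M(R-c))$. The function $M$ is eventually positive and is $O(R^2)$. Hence $M(R_j+c)-M(R_j-c)=o(M(R_j))$ along some sequence $R_j\to\infty$. Any limit point $\tau_J$ of the means over $\mathcal M(R_j)$ then satisfies (1).

For (2), note that the mixed triangles form chains, glued along the edges that join the two classes. Traverse a chain with $J$ on the left. On crossing $f$, the direction of the gluing edge turns by $\tau_f(\theta(x))$. So the sum of $\tau_f(\theta(x))$ over a stretch of a chain is, modulo $\pi$, a difference of two contact directions. As there are finitely many of these, the sum of $\tau_f(\varphi\theta(x))$ over a stretch is bounded, and over a closed chain it is zero. The set $\mathcal M(R)$ consists of closed chains and $O(M(R+c)-M(R-c))$ stretches. This gives (2).
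\end{proof}

\begin{lem}\label{lem:polytope}
Let $\E$ be adapted to $P$, let its direction $E$ consist of null vectors, and let $P$ be averaging for $E$. Then $W(\E)$ is an analytic submanifold of $\Omega$, and $\kappa\theta$ maps it diffeomorphically onto the interior of a bounded convex polytope in $\kappa(\E)$. All coordinates of the vertices of this polytope lie in $\pi\Q$.
\end{lem}

\begin{proof}
Write $W:=W(\E)$ and $y_0:=\kappa\theta(x)$. The map $\kappa\theta$ is an analytic immersion. So it identifies a neighborhood in $W$ of any $w\in W$ with a real analytic subset of a ball in $\kappa(\E)$. This subset is either the whole ball or has no interior. Hence the points $w$ at which it is the whole ball form an open and closed subset $W^*$ of $W$, and $x\in W^*$. The set $O:=\kappa\theta(W^*)$ is bounded, and is open in $\kappa(\E)$.

By Definition~\ref{def:averaging}(1), there is a linear form $\lambda_J$ on $\kappa(E)$ with $\tau_J=\lambda_J\kappa$ on $E$. Let $p_J$ be the sum of the positive coefficients of $\tau_J$. All angles lie in $(0,\pi)$, so $\tau_J(\theta(w))<\pi p_J$ for all $w\in\Omega$. Thus $c_J:=\pi p_J-\tau_J(\theta(x))$ is positive, and
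\[
\kappa\theta(W)\subseteq Q:=\{y\in\kappa(\E):\lambda_J(y-y_0)<c_J\text{ for all }J\}.
\]
Let $D_J$ be the affine subspace, possibly empty, of those $\vartheta\in\E$ for which $\tau_f(\vartheta)=\pi$ when $f$ has exactly one vertex with label in $J$, and $\tau_f(\vartheta)=0$ when it has exactly two. For $\vartheta\in D_J$ and $y=\kappa(\vartheta)$, Definition~\ref{def:averaging} gives
\begin{equation}\label{eq:facet}
\lambda_J(y-y_0)=c_J,\qquad\lambda_J(\varphi(y-y_0))=\tau_J(\varphi\vartheta)-\tau_J(\varphi\theta(x))=0.
\end{equation}

We claim that every $y\in\partial O$ lies in some $\kappa(D_J)$. Write $y=\lim\kappa\theta(w^j)$ with $w^j\in W^*$. Since $W^*$ is closed in $\Omega$, no subsequence of $(w^j)$ converges. Pass to a subsequence along which $\theta(w^j)$ tends to some $\vartheta\in\E$, and each $w^j_a-\min_bw^j_b$ has a limit in $[0,\infty]$. The labels for which this limit is finite form a non-empty proper subset $J$. By \eqref{eq:small}, the angles of a mixed triangle at vertices with labels outside $J$ tend to zero. So $\vartheta\in D_J$, which proves the claim.

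By \eqref{eq:facet}, $\partial O$ misses the convex set $Q$. Hence $O=Q$, and $W=W^*$ because $\kappa\theta$ is injective. Each facet of the closure of $Q$ is covered by the finitely many affine spaces $\kappa(D_J)$, so it lies in one of them. Since $c_J>0$, that $\lambda_J$ is non-zero, and its kernel is the direction of the facet. If $y$ is a vertex, then by \eqref{eq:facet} the vector $\varphi(y-y_0)$ is parallel to every facet through $y$, and so it is zero. This holds for all $\varphi$, and the coordinates of $y_0$ are $2\pi$.
\end{proof}

\begin{lem}\label{lem:descent}
To each admissible subspace $\E$ one can assign a moderate number of admissible proper subspaces of $\E$ with the following property. If $\E$ is adapted to a tame compact $n$-packing $P$, then either $W(\E)=\{x\}$, or one of the assigned subspaces is adapted to $P$.
\end{lem}

\begin{proof}
We may assume that $W:=W(\E)$ is not empty. The smallest admissible subspace containing $\theta(W)$ is adapted to every packing to which $\E$ is adapted. If it differs from $\E$, we assign it and are done. So assume that it equals $\E$. Then
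\begin{equation}\label{eq:reduced}
\text{an integer linear form that is constant on $\theta(W)$ is constant on $\E$.}
\end{equation}
In particular, $E$ consists of null vectors.

Let $\E$ be adapted to a tame packing $P$. If all symbols that occur in $P$ are constant on $\E$, then $W=\{x\}$ by Lemma~\ref{lem:max}. Suppose that they are not. If $P$ is not segregated, put $P':=P$. Otherwise $P$ has finitely many contact directions. In that case consider the limits of $P$ that contain a symbol which is not constant on $\E$, and let $P'$ be one with the fewest sizes.

Let $S'\subseteq S$ be the set of labels of $P'$, which is a compact $|S'|$-packing up to scale. Let $\E'$ be the projection of $\E$ to the symbols over $S'$, and put $W':=W(\E')$. Then $W$ projects into $W'$. Every form $\kappa_v$ of $P'$ is a form of $P$, so $\E'$ is adapted to $P'$. By Lemma~\ref{lem:averaging}, we may apply Lemma~\ref{lem:polytope} to $P'$ and $\E'$. So $W'$ is a connected manifold. It is not a point, since otherwise \eqref{eq:reduced} would make all symbols over $S'$ constant on $\E$.

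By Lemma~\ref{lem:max}, there are discs $v\in P'$ for which $\kappa_v\theta$ is not constant on $W'$. Choose one of lowest level in $P'$. Every tangent vector to $W'$ is balanced at all discs of lower level. By Lemma~\ref{lem:gap} and \eqref{eq:derivative}, the angles of every triangle with a vertex of lower level are constant on $W'$. Let $F$ be the linear form that adds up the angles at $v$ in the remaining triangles. Then $\kappa_v-F$ is constant on $\theta(W')$, and hence on $\E$ by \eqref{eq:reduced}. With $c:=F(\theta(x))\in(0,2\pi]$, we get
\[
\E\cap\{F=c\}=\E\cap\{\kappa_v=2\pi\}.
\]
The right side shows that this is a proper admissible subspace of $\E$ which is adapted to $P$. We use the left side to count the possibilities.

There are at most $2^n$ choices for $S'$. By \eqref{eq:few}, there are at most $(2\pi G^n+1)^T$ choices for $F$. Fix both. The number $c^*:=\sup_{W'}F\theta$ depends only on $\E$, $S'$ and $F$. By Lemma~\ref{lem:polytope},
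\[
c^*-c=\sup_{W'}\kappa_v\theta-2\pi\in\pi\Q.
\]
So if two packings give the values $c_1$ and $c_2$, then $e^{i(c_1-c_2)}$ is a root of unity. By Lemma~\ref{lem:degree} its degree is at most $d^2$, so its order is at most $2d^4$. Hence $c$ takes at most $4d^8$ values.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Start with the family of Theorem~\ref{thm:adapted}. Add the subspaces that Lemma~\ref{lem:descent} assigns to its members, then those assigned to the new subspaces, and so on. The dimensions drop, so this ends after at most $T$ rounds, with a moderate number of subspaces. For every tame compact $n$-packing, one of them satisfies $W(\E)=\{x\}$. Hence $|\Pi_n^{\mathrm{tame}}|$ is moderate.

For the lower bound we may assume that $n\geq4$. Start with the hexagonal packing of unit discs. Inscribe a disc $v_1$ in an interstice, and then a disc $v_2$ in an interstice next to $v_1$. For $3\leq j\leq n-1$, inscribe $v_j$ in one of the two interstices bordered by both $v_{j-1}$ and $v_{j-2}$. Repeat the resulting pattern periodically. By Descartes' formula, the disc inscribed between three tangent discs of curvatures $a,b,c$ has curvature $a+b+c+2\sqrt{ab+bc+ca}$. So the radii of the $v_j$ decrease strictly. For $j\geq4$, the third discs of the two available interstices have different sizes, so the two choices give different radii for $v_j$. This yields $2^{n-4}$ distinct elements of $\Pi_n^{\mathrm{per}}$.
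\end{proof}

\begin{rem}
Tameness was used only to apply Lemma~\ref{lem:averaging}. What we have not excluded is an infinite interface between two phases along which the contact directions drift at a linear rate, as measured by some $\varphi$. Whether such an interface can occur in a compact $n$-packing remains open. So do the questions whether $\Pi_n=\Pi_n^{\mathrm{tame}}$ for all $n$, and what the best exponent in Theorem~\ref{thm:main} is.
\end{rem}

\begin{thebibliography}{LvdP83}

\bibitem[Ax71]{Ax71} J.~Ax, \emph{On Schanuel's conjectures}, Ann. of Math. (2) \textbf{93} (1971), 252--268.

\bibitem[BM71]{BM71} P.~E. Blanksby and H.~L. Montgomery, \emph{Algebraic integers near the unit circle}, Acta Arith. \textbf{18} (1971), 355--369.

\bibitem[BN17]{BN17} G.~Binyamini and D.~Novikov, \emph{Wilkie's conjecture for restricted elementary functions}, Ann. of Math. (2) \textbf{186} (2017), 237--275.

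\bibitem[BNZ24]{BNZ24} G.~Binyamini, D.~Novikov and B.~Zak, \emph{Wilkie's conjecture for Pfaffian structures}, Ann. of Math. (2) \textbf{199} (2024), 795--821.

\bibitem[BP89]{BP89} E.~Bombieri and J.~Pila, \emph{The number of integral points on arcs and ovals}, Duke Math. J. \textbf{59} (1989), 337--357.

\bibitem[CdV91]{CdV91} Y.~Colin de Verdi\`ere, \emph{Un principe variationnel pour les empilements de cercles}, Invent. Math. \textbf{104} (1991), 655--669.

\bibitem[Chi89]{Chi89} E.~M. Chirka, \emph{Complex analytic sets}, Kluwer, Dordrecht, 1989.

\bibitem[CP19]{CP19} R.~Connelly and M.~Pierre, \emph{Maximally dense disc packings on the plane}, arXiv:1907.03652.

\bibitem[Fer23]{Fer23} T.~Fernique, \emph{Packing unequal disks in the Euclidean plane}, arXiv:2305.12919.

\bibitem[FHS21]{FHS21} T.~Fernique, A.~Hashemi and O.~Sizova, \emph{Compact packings of the plane with three sizes of discs}, Discrete Comput. Geom. \textbf{66} (2021), 613--635.

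\bibitem[HB02]{HB02} D.~R. Heath-Brown, \emph{The density of rational points on curves and surfaces}, Ann. of Math. (2) \textbf{155} (2002), 553--595.

\bibitem[HP16]{HP16} P.~Habegger and J.~Pila, \emph{O-minimality and certain atypical intersections}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{49} (2016), 813--858.

\bibitem[Ken06]{Ken06} T.~Kennedy, \emph{Compact packings of the plane with two sizes of discs}, Discrete Comput. Geom. \textbf{35} (2006), 255--267.

\bibitem[Kho91]{Kho91} A.~G. Khovanskii, \emph{Fewnomials}, Transl. Math. Monogr., vol.~88, Amer. Math. Soc., Providence, RI, 1991.

\bibitem[KM23]{KM23} E.~Kikianty and M.~Messerschmidt, \emph{On compact packings of Euclidean space with spheres of finitely many sizes}, arXiv:2305.00758.

\bibitem[KPS01]{KPS01} T.~Krick, L.~M. Pardo and M.~Sombra, \emph{Sharp estimates for the arithmetic Nullstellensatz}, Duke Math. J. \textbf{109} (2001), 521--598.

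\bibitem[LMS13]{LMS13} L.~Louder, A.~M. Mishchenko and J.~Souto, \emph{Three techniques for obtaining algebraic circle packings}, arXiv:1304.1488.

\bibitem[LvdP83]{LvdP83} J.~H. Loxton and A.~J. van der Poorten, \emph{Multiplicative dependence in number fields}, Acta Arith. \textbf{42} (1983), 291--302.

\bibitem[Mes20]{Mes20} M.~Messerschmidt, \emph{On compact packings of the plane with circles of three radii}, Comput. Geom. \textbf{86} (2020), arXiv:1709.03487.

\bibitem[Mes21]{Mes21} M.~Messerschmidt, \emph{The number of configurations of radii that can occur in compact packings of the plane with discs of $n$ sizes is finite}, arXiv:2110.15831.

\bibitem[MS73]{MS73} J.~H. Michael and L.~M. Simon, \emph{Sobolev and mean-value inequalities on generalized submanifolds of $\R^n$}, Comm. Pure Appl. Math. \textbf{26} (1973), 361--379.

\bibitem[PW06]{PW06} J.~Pila and A.~J. Wilkie, \emph{The rational points of a definable set}, Duke Math. J. \textbf{133} (2006), 591--616.

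\bibitem[PZ08]{PZ08} J.~Pila and U.~Zannier, \emph{Rational points in periodic analytic sets and the Manin--Mumford conjecture}, Rend. Lincei Mat. Appl. \textbf{19} (2008), 149--162.

\bibitem[Thu79]{Thu79} W.~P. Thurston, \emph{The geometry and topology of three-manifolds}, lecture notes, Princeton University, 1979, Chapter~13.

\end{thebibliography}

\end{document}
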